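# A short proof of the Kitaev–Vartanian asymptotics for the degenerate third Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitaev and Vartanian (2010) expressed the large-$\tau$ asymptotics of the general, possibly singular, solution of the degenerate third Painlevé equation, and of its poles and zeros, through monodromy data. We give a short proof with sharper error terms. The monodromy is computed only at zeros of the solution, where the Lax equation is a Schrödinger equation at the top of a potential barrier. Gronwall's inequality then gives the asymptotics away from the zeros.

## 1. The theorem

### 1.1 Setting

The equation is
$$u''=\frac{u'^2}{u}-\frac{u'}{\tau}+\frac{-8\epsilon u^2+2ab}{\tau}+\frac{b^2}{u},\qquad \epsilon=\pm1,\quad a\in\mathbb C,\quad b\in\mathbb R\setminus\{0\}.\tag{1}$$
Replacing $(u,b)$ by $(\epsilon u,\epsilon b)$, we take $\epsilon=1$. Until §6.2, $b>0$ and $\tau$ lies in a sector about the positive axis, where $u$ is meromorphic by the Painlevé property. Put $\alpha=a-\frac i2$ and
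$$\mathcal H=\frac{\alpha b}{u}+\frac{\alpha^2}{2\tau}+\frac{\tau(u'^2+b^2)}{4u^2}+4u,\qquad f=\frac{\tau(u'-ib)}{4u}-\frac{i\alpha}{2}.$$
With $w=2f/u$ and $P=uw+i\alpha=\tau(u'-ib)/(2u)$, equation (1) becomes
$$\tau u'=2uP+ib\tau,\qquad \tau w'=-2wP-4\tau,\tag{2}$$
and
$$\tau\mathcal H=P^2+\tau(4u+ibw)+\tfrac12\alpha^2,\qquad(\tau\mathcal H)'=4u+ibw,\qquad P'=ibw-4u.\tag{3}$$

In these variables the linear system of [KV04, KV10] is
$$\mu\,\partial_\mu\Psi=\begin{pmatrix}-2i\tau\mu^2-P& iB^{-1}(b\mu^{-1}-4u\mu)\\ \tau B(i\mu^{-1}+w\mu)&2i\tau\mu^2+P\end{pmatrix}\Psi,\qquad \tau B'=2uwB.\tag{4}$$
Both (2) and (4) are regular at $u=0$. The canonical solutions of (4) are defined by
$$Y_j=(I+O(\mu^{-1}))\,e^{-i(\tau\mu^2+\alpha\ln\mu)\sigma_3},\qquad \mu\to\infty,\quad |\arg(\tau\mu^2)-\pi j|<\pi,$$
$$X_j=\tfrac{i}{\sqrt2}\big(\tfrac{b}{\tau B^2}\big)^{\sigma_3/4}\begin{pmatrix}1&1\\1&-1\end{pmatrix}(I+O(\mu))\,e^{-i\sqrt{b\tau}\,\sigma_3/\mu},\qquad\mu\to0,\quad |\arg(\mu/\sqrt{b\tau})-\pi j|<\pi.$$
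They depend continuously on $(\tau,u,w,B)$ [FIKN].

The connection matrix $G=(g_{ij})=X_0^{-1}Y_0$ has determinant $1$. Multiplying $B$ by a constant multiplies $G$ on the right by a matrix $\operatorname{diag}(c,c^{-1})$, and every $c\ne0$ occurs. Up to such a factor, $G$ is independent of $\tau$ (isomonodromy, [KV04, §2]). So $g_{11}g_{22}$ and $g_{11}g_{12}$ are constants attached to $u$.

### 1.2 Statement

Put $L=\ln(2+\sqrt3)$ and $\vartheta_0=-\frac\pi2+\frac i2L$, so that $\cos\vartheta_0=i/\sqrt2$ and $\sin\vartheta_0=-\sqrt{3/2}$. Let
$$\phi=3\sqrt3\,b^{1/3}\tau^{2/3},\qquad V(t)=1-\frac{3}{2\sin^2\frac t2}=\frac{\sin(\frac t2-\vartheta_0)\sin(\frac t2+\vartheta_0)}{\sin^2\frac t2}.$$

**Theorem.** *Let $u$ solve (1), with $g_{11}g_{12}g_{21}g_{22}\neq0$. Choose any $\rho$ with $e^{2\pi\rho}=-g_{11}g_{22}$, and put*
$$\vartheta=\phi+\rho\ln(12\phi)+\Theta(\rho),\qquad \Theta(\rho)=aL+\frac\pi2-\frac{3\pi i\rho}{2}+i\ln\frac{g_{11}g_{12}\,\Gamma(\frac12+i\rho)}{\sqrt{2\pi}}.\tag{5}$$
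*Let $\mathcal R$ be the region where $\operatorname{Re}\phi$ is sufficiently large and $|\operatorname{Im}\vartheta|\le\frac12\ln|\phi|$.*

**(a)** *For every large $m\in\mathbb N$, $u$ has a double pole $\tau_m^\infty$ and simple zeros $\tau_m^\pm$ with*
$$\vartheta(\tau_m^\infty)=2\pi m+O(\delta_m),\qquad\vartheta(\tau_m^\pm)=2\pi m\mp2\vartheta_0+O(\delta_m),\qquad \delta_m=\frac{\ln^2m}{m}.$$
*It has no other poles or zeros in $\mathcal R$.*

**(b)** *Let $d=\min\{1,\operatorname{dist}(\vartheta,\{0,2\vartheta_0\}+2\pi\mathbb Z)\}$ and $\mathcal E=e^{|\operatorname{Im}\vartheta|}\,|\phi|^{-1}\ln^2|\phi|$. Uniformly in the part of $\mathcal R$ where $d\ge|\phi|^{-1/2}$,*
$$u=\tfrac12b^{2/3}\tau^{1/3}\big(V(\vartheta)+O(\mathcal E/d^3)\big),$$
$$f=-\tfrac12b^{1/3}\tau^{2/3}\Big(i+\frac{3}{\sqrt2\,\sin\frac\vartheta2\,\sin(\frac\vartheta2-\vartheta_0)}+O(\mathcal E/d^2)\Big),$$
$$\mathcal H=3b^{2/3}\tau^{1/3}+b^{1/3}\tau^{-1/3}\Big(4\sqrt3\rho+2\alpha+\sqrt3\cot\tfrac\vartheta2+\sqrt3\cot(\tfrac\vartheta2-\vartheta_0)+O(\mathcal E/d^2)\Big).$$

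Since $g_{12}g_{21}=-1-e^{2\pi\rho}\ne0$, we have $\cosh\pi\rho\neq0$, so $\Gamma(\frac12\pm i\rho)$ is finite.

### 1.3 Previous work and what is new

The main result of Kitaev and Vartanian [KV10, Theorems 2.1–2.3] is the case $|\operatorname{Im}\rho|<\frac12$, in a strip where $\operatorname{Im}\phi$ is bounded. Their parameter is $\tilde\nu+1=\frac12+i\rho$. Their phase error is $O(\tau^{-\delta_G}\ln\tau)$ for some $\delta_G<\frac1{15}$. For real $\rho$ they locate the poles and zeros up to $O(m^{1/2-3\delta/2})$, with $\delta<\frac1{39}$. Updated and corrected statements are collected in [KV23]. In §6 we deduce the three theorems, on all four half-axes and for both signs of $b$, and record two amendments that the 2010 text needs.

Theirs is the only proof we know in this generality. It applies matrix WKB analysis to (4) at a general $\tau$, under a priori growth assumptions on the coefficients. It then needs seven transformations near a degenerate turning point, two matchings, a separate justification scheme, and a comparison with [KV04] to choose a sign.

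For real singular solutions with $a=0$, there is also a proof by nonlinear steepest descent for a $3\times3$ Riemann–Hilbert problem [GIKMO], with error $O(\phi^{-1})$ away from the singularities. Generic complex directions are treated in [S].

What is new is the proof. It uses one change of variable, one Volterra equation and one Gronwall estimate. It needs no matching, no a priori assumptions and no Riemann–Hilbert analysis. Its only inputs beyond §1.1 are classical formulas for parabolic cylinder functions. It also gives more:

- The poles and zeros are located up to $O(m^{-1/2}\ln^2m)$ in $\tau$, an error that tends to zero.
- For $0<|\operatorname{Im}\rho|<\frac12$, every $\delta_G<\frac23(1-2|\operatorname{Im}\rho|)$ is admissible, and this threshold is optimal.
- There is no restriction on $\operatorname{Im}\rho$.

Several ideas are borrowed. Evaluating a Lax equation at a pole or zero of the transcendent goes back at least to Its and Novokshenov [IN]; see also [M, XXZ, HLL]. The uniform reduction to Weber's equation follows Langer, Cherry [C] and Olver [O], and was used for Painlevé II in [BCLM]. The residue count in §5 adapts the one in [KV10, §4].

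## 2. The monodromy at a zero

Define $s,v,p,h$ by
$$s=\tfrac12b^{1/3}\tau^{2/3}=\frac{\phi}{6\sqrt3},\qquad u=\frac{2s^2v}{\tau},\qquad w=-\frac{i\tau p}{s},\qquad\tau\mathcal H=12s^2+sh.$$
Then $f=-is\,vp$, and (3) gives
$$h=4s\,(2v+2p-v^2p^2-3)+4\alpha vp-\frac{\alpha^2}{2s}.\tag{6}$$
Consider the solution of (2) whose initial data at a given point $s$ are
$$v=0,\qquad p=\frac32+\frac{a+i+2\sqrt3\,k}{2s}+\frac{a^2}{8s^2},\tag{7}$$
where $k$ is a parameter.

**Proposition 1.** *Let $k$ range over a compact set on which $\cosh\pi k\neq0$. There is $\gamma>0$ such that, as $s\to\infty$ with $|\arg s|\le\gamma$, this solution has*
$$g_{11}g_{22}=-e^{2\pi k}(1+O(\eta)),\qquad g_{11}g_{12}=-\frac{i\sqrt{2\pi}\,e^{3\pi k/2}}{\Gamma(\frac12+ik)}\,e^{i\Phi}(1+O(\eta)),$$
*where $\Phi=\phi+k\ln(12\phi)+(a+i)L$ and $\eta=|s|^{-1}\ln|s|$.*

*Proof.* Let $D=\mu\partial_\mu$ and $\ell=(4u\mu^2+b)/(4u\mu^2-b)$. Eliminating the second row from (4) shows that the entries $y$ of the first row satisfy
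$$D^2y-\ell\,(D+2i\tau\mu^2+P)y+\big[4\tau^2\mu^4+(4a+2i)\tau\mu^2+b\tau\mu^{-2}-\tau\mathcal H+\tfrac12\alpha^2\big]y=0.\tag{8}$$
At $u=0$ we have $\ell=-1$, $P=i\alpha$ and $\tau\mathcal H=8s^2p-\frac12\alpha^2$. Put $\tau\mu^2=se^x$ and $y=\mu^{-1/2}\psi$. By (7), equation (8) becomes
$$\psi_{xx}+\Big[s^2F'(x)^2+s\big((a+i)(e^x-1)-2\sqrt3\,k\big)\Big]\psi=0,\tag{9}$$
where
$$F=e^{-x/2}(e^x+2)^{3/2},\qquad F'=(e^x-1)\sqrt{1+2e^{-x}},\qquad F'^2=e^{2x}+2e^{-x}-3.$$

**Step 1: a change of variable.** Write $\langle z\rangle=1+|z|$. The only real critical point of $F$ is the minimum $F(0)=3\sqrt3$, with $F''(0)=\sqrt3$. Hence
$$F(\xi(z))=3\sqrt3+z^2/4$$
defines an increasing real-analytic diffeomorphism $\xi$ of $\mathbb R$, with $\xi'(0)^2=1/(2\sqrt3)$.

As a function of $e^{-x}$ near $x=+\infty$, and of $e^{x/2}$ near $x=-\infty$, $1/F$ is holomorphic with a simple zero. So $\xi-2\ln z$ near $+\infty$, and $\xi+4\ln(-z)$ near $-\infty$, are convergent power series in $z^{-2}$. Therefore $\xi$ extends holomorphically to
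$$\Sigma=\{|\operatorname{Im}z|<c\,(1+|\operatorname{Re}z|)\}$$
for small $c>0$, with $|\xi'|\asymp\langle z\rangle^{-1}$ and $e^\xi=O(\langle z\rangle^2)$. After decreasing $c$, Cauchy's estimates let us differentiate such bounds, each derivative gaining a factor $\langle z\rangle^{-1}$.

The function $q=\xi'^2\big((a+i)(e^\xi-1)-2\sqrt3k\big)$ is bounded on $\Sigma$, and $q(0)=-k$. Put
$$N(z)=\int_0^z\frac{q(t)+k}{t}\,dt,\qquad \zeta=z-\frac{2N(z)}{sz},\qquad x=\xi(\zeta),\qquad\psi=\Big(\frac{dx}{dz}\Big)^{1/2}W.$$
Then (9) becomes
$$W_{zz}+\Big[\big((s\zeta^2/4)'\big)^2+s\zeta'^2q(\zeta)+\tfrac12\{x,z\}\Big]W=0,$$
where $\{x,z\}$ is the Schwarzian derivative.

Since $N$ grows at most logarithmically, $N/z=O(\langle z\rangle^{-1/2})$. Also
$$s\zeta^2/4=sz^2/4-N+N^2/(sz^2).\tag{10}$$
So, uniformly for large $s$, the three terms in the bracket are
$$\tfrac14s^2z^2-szN'+O(\langle z\rangle^{-1}),\qquad sq(z)+O(\langle z\rangle^{-1}),\qquad O(\langle z\rangle^{-2}).$$
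As $zN'=q+k$, in the variable $Z=\sqrt s\,z$ we obtain
$$W_{ZZ}+\big(\tfrac14Z^2-k+R\big)W=0,\qquad R=O\big(|s|^{-1}\langle Z/\sqrt s\rangle^{-1}\big).\tag{11}$$
Fix $\gamma\in(0,\frac\pi4)$ such that $\Sigma$ contains the sectors $|\arg(\pm z)|\le2\gamma$. Then (11) holds on the four rays $\arg Z=\pm\gamma$ and $\arg(-Z)=\pm\gamma$. On each of them
$$\int|R|\,\langle Z\rangle^{-1}|dZ|=O(\eta).\tag{12}$$

**Step 2: comparison with Weber's equation.** For $R=0$, equation (11) has the solutions
$$W_\pm(Z)=e^{\pi k/4\mp i\pi/8}D_{-1/2\mp ik}(e^{\mp i\pi/4}Z)\sim Z^{-1/2\mp ik}e^{\pm iZ^2/4}\qquad(Z\to\infty,\ |\arg Z|\le\tfrac\pi4),$$
with $W_-W_+'-W_-'W_+=i$. Their connection formula is
$$(W_-(Z),W_+(Z))=(W_-(-Z),W_+(-Z))\,M,\qquad M=\begin{pmatrix}ie^{\pi k}&\dfrac{\sqrt{2\pi}\,e^{\pi k/2}}{\Gamma(\frac12+ik)}\\[2mm] \dfrac{\sqrt{2\pi}\,e^{\pi k/2}}{\Gamma(\frac12-ik)}&-ie^{\pi k}\end{pmatrix},$$
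and $\det M=-1$. See [DLMF, 12.9.1 and 12.2.19].

On the ray $\arg Z=\gamma$, consider the Volterra equation
$$W(Z)=W_+(Z)-i\int_Z^\infty\big[W_+(Z)W_-(t)-W_-(Z)W_+(t)\big]R(t)W(t)\,dt,$$
whose solutions solve (11). On this ray $|W_\pm|\le C\omega_\pm$, where $\omega_\pm=\langle Z\rangle^{-1/2\pm\operatorname{Im}k}e^{\mp\operatorname{Im}Z^2/4}$. The ratio $\omega_+/\omega_-$ decreases outside a fixed bounded segment, so the bracket is $O(\omega_+(Z)\omega_-(t))$.

Since $\omega_+\omega_-=\langle Z\rangle^{-1}$, (12) shows that the integral operator has norm $O(\eta)$ for the norm $\sup|W|/\omega_+$. The Neumann series therefore gives a solution $W_+^r$ with $W_+^r\sim W_+$ along the ray. By the equation and its derivative, the Cauchy data of $W_+^r$ at $Z=0$ differ from those of $W_+$ by $O(\eta)$.

In the same way we get $W_-^r\sim W_-(Z)$ on $\arg Z=-\gamma$, and $W_\pm^l\sim W_\pm(-Z)$ on $\arg(-Z)=\pm\gamma$. Comparing Cauchy data at $0$ gives
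$$(W^r_-,W^r_+)=(W^l_-,W^l_+)\,(M+O(\eta)).\tag{13}$$
Each of these four solutions decays exponentially on its ray. This determines it up to a constant factor, because the Wronskian of two such solutions is constant and tends to zero.

**Step 3: the phase at $\mu=0$.** For $z<0$ put $r=(1+2e^{-\xi})^{-1/2}\in(0,1/\sqrt3)$. From $F'(\xi)\xi'=z/2$ we get
$$d\big(N-k\ln(-z)\big)=q\,\frac{dz}{z}=\frac{(a+i)(e^\xi-1)-2\sqrt3k}{2F'(\xi)}\,d\xi=\Big(\frac{a+i}{1-r^2}+\frac{2\sqrt3\,k}{1-3r^2}\Big)dr.$$
Thus, for some constant $N_\infty$,
$$N-k\ln(-z)=N_\infty+(a+i)\operatorname{artanh}r+2k\operatorname{artanh}(\sqrt3\,r).$$
As $z\to0^-$ we have $N\to0$, $\operatorname{artanh}r\to L/2$ and $2\operatorname{artanh}(\sqrt3r)=\ln(-6/\xi)+o(1)$. Hence
$$N_\infty=-\tfrac12(a+i)L-\tfrac k2\ln(72\sqrt3).$$
Now fix $s$ and let $z\to\infty$ in the left half of $\Sigma$, so that $r\to0$. By (10) and $72\sqrt3\,s=12\phi$,
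$$\frac{\sqrt{b\tau}}{\mu}=2\sqrt2\,se^{-x/2}=sF(x)+o(1)=\frac{Z^2}{4}-k\ln(-Z)+\frac\Phi2+o(1).\tag{14}$$

**Step 4: conclusion.** Regard the first-row entries of $X_0$ and $Y_0$ as solutions of (11).

By (14), the two left rays approach $\mu=0$ inside the sector of $X_0$. The factor $\mu^{-1/2}(dx/dz)^{1/2}(-Z)^{-1/2}$ has the same nonzero limit along both. So the first row of $X_0$ is a multiple of $(e^{-i\Phi/2}W^l_-,\ e^{i\Phi/2}W^l_+)$.

On the two right rays $\tau\mu^2\sim Z^2/4$. So the first-row entries of $Y_0$ are multiples of $W_-^r$ and $W_+^r$ respectively.

By (13),
$$G=e^{i\Phi\sigma_3/2}(M+O(\eta))\,\Delta$$
for some diagonal matrix $\Delta$. From $\det G=1$ we get $\det\Delta=-1+O(\eta)$. The products $g_{11}g_{22}$ and $g_{11}g_{12}$ involve $\Delta$ only through $\det\Delta$, and the proposition follows. ∎

## 3. The zeros $\tau_m^+$

We first recall the standard uniqueness argument.

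**Lemma 2.** *Two solutions of (1) with the same nonzero values of $g_{11}g_{22}$ and $g_{11}g_{12}$ coincide.*

*Proof.* After rescaling $B$ for one of them, they have the same $G$. The symmetry $\mu\to-\mu$ of (4) gives
$$X_{j+1}(\mu)=\sigma_3X_j(e^{-i\pi}\mu)\sigma_1,\qquad Y_{j+2}(\mu)=\sigma_3Y_j(e^{-i\pi}\mu)\sigma_3e^{\pi\alpha\sigma_3}.$$
So all Stokes matrices are determined by
$$T=X_0^{-1}X_1\sigma_1=\begin{pmatrix}s_0^0&1\\1&0\end{pmatrix},\qquad S_0=Y_0^{-1}Y_1=\begin{pmatrix}1&0\\ s_0^\infty&1\end{pmatrix},\qquad S_1=Y_1^{-1}Y_2=\begin{pmatrix}1&s_1^\infty\\0&1\end{pmatrix},$$
and $G^{-1}TG=S_0S_1\sigma_3e^{-\pi\alpha\sigma_3}$. Since $g_{11}g_{22}\ne0$, the $(1,1)$ entry of this relation determines $s_0^0$. The other entries then determine $S_0$ and $S_1$.

Hence, at a point $\tau$ where both solutions are regular, the ratio $\tilde Y_0Y_0^{-1}$ of their canonical solutions equals $\tilde Y_jY_j^{-1}$ and $\tilde X_jX_j^{-1}$ for every $j$. It is single-valued, bounded at $\mu=0$, and tends to $I$ at $\infty$. By Liouville's theorem it equals $I$, so the two systems (4) coincide. ∎

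Now let $u$ and $\rho$ be as in the Theorem. Let $k$ range over a small closed disc about $\rho$, and let $|t|\le1$. For large $m$, the contraction principle solves
$$\phi+k\ln(12\phi)+\Theta(k)=2\pi m-2\vartheta_0+t\tag{15}$$
for $\phi=2\pi m+O(\ln m)$, continuously in $(k,t)$. Here $\Theta$ is still formed with the $g_{ij}$ of $u$.

Let $\tilde u$ be the solution with data (7) at this point $\phi$. Proposition 1 says that
$$\frac1{2\pi}\ln\frac{\tilde g_{11}\tilde g_{22}}{g_{11}g_{22}}=k-\rho+e_1,\qquad\frac1i\ln\frac{\tilde g_{11}\tilde g_{12}}{g_{11}g_{12}}=t+e_2,$$
where $e_1,e_2=O(m^{-1}\ln m)$ are continuous in $(k,t)$. By Brouwer's theorem, the map $(k,t)\mapsto(\rho-e_1,-e_2)$ has a fixed point. There $\tilde u=u$, by Lemma 2.

So $u$ has a zero $\tau_m^+$. Write $\phi_m=\phi(\tau_m^+)$. By (15), (7) and (6), at this zero
$$\vartheta=2\pi m-2\vartheta_0+O(\delta_m),\qquad v=0,\qquad p=\tfrac32+O(m^{-1}),\qquad h=8\sqrt3\rho+4(a+i)+O(\delta_m).\tag{16}$$

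## 4. Propagation from the zeros

In this section a prime denotes $d/d\phi$. Equations (2) and (3) read
$$v'=\frac{i}{\sqrt3}(1-v^2p)+\frac{(3ia+1)v}{\phi},\qquad p'=-\frac i{\sqrt3}(1-vp^2)-\frac{(3ia+2)p}{\phi},\qquad h'=\frac2{\sqrt3}(v+p-2)-\frac h\phi.\tag{17}$$

**The autonomous limit.** Put $c_1=i\sqrt3\cot\frac t2$ and $c_2=-i\sqrt3\cot(\frac t2-\vartheta_0)$, and define
$$\hat v=\tfrac12(c_1^2-1)=V(t),\qquad\hat p=\tfrac12(c_2^2-1)=V(t-2\vartheta_0),\qquad\hat h=8\sqrt3\rho+4\alpha-2i(c_1-c_2).$$
Since $\cot\vartheta_0=-i/\sqrt3$, the addition formula gives $(c_1-1)(c_2-1)=-2$. Consequently
$$\hat v\hat p=1-c_1-c_2=1-\frac{3i}{\sqrt2\sin\frac t2\sin(\frac t2-\vartheta_0)},\qquad1-\hat v^2\hat p=c_1(\hat v-1),\qquad1-\hat v\hat p^2=c_2(\hat p-1).$$
Also $dc_1/dt=\frac i{\sqrt3}(\hat v-1)$ and $dc_2/dt=-\frac i{\sqrt3}(\hat p-1)$. So $(\hat v,\hat p,\hat h)$ solves (17) with the $1/\phi$ terms removed.

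At $t=-2\vartheta_0$ we have $(c_1,c_2)=(-1,2)$, so $(\hat v,\hat p,\hat h)=(0,\frac32,8\sqrt3\rho+4(a+i))$. These are the leading terms in (16).

**The comparison.** Take a point of $\mathcal R$ with $d=1$, and choose $m$ with $|\operatorname{Re}\vartheta-2\pi m|\le\pi$. Put $t=\phi-\phi_m-2\vartheta_0$. Since $\phi-\phi_m=O(\ln m)$, (5) and (16) give
$$\vartheta=2\pi m+t+O(\delta_m).\tag{18}$$
Join $-2\vartheta_0$ to $t$ by an arc of bounded length followed by a vertical segment, staying at distance at least $\frac12$ from $\{0,2\vartheta_0\}+2\pi\mathbb Z$. Along this path the arclength $\sigma$ satisfies $\sigma=|\operatorname{Im}t|+O(1)\le\frac12\ln m+O(1)$, and $(\hat v,\hat p)=(1,1)+O(e^{-\sigma})$.

The autonomous vector field has Jacobian $\frac i{\sqrt3}\left(\begin{smallmatrix}-2&-1\\1&2\end{smallmatrix}\right)$ at $(1,1)$, with eigenvalues $\pm i$. Use the maximum norm in an eigenbasis, so that this matrix has norm $1$. Let $E(\sigma)$ be the norm of $(v-\hat v,p-\hat p)$. As long as $E\le m^{-1/4}$,
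$$\frac{dE}{d\sigma}\le\big(1+Ce^{-\sigma}+Cm^{-1/4}\big)E+\frac Cm,\qquad E(0)=O(m^{-1}).$$
Gronwall's inequality gives $E=O(e^\sigma/m)=O(m^{-1/2})$. So the condition $E\le m^{-1/4}$ persists along the whole path.

By (17), $(\phi(h-\hat h))'=O(mE+1)=O(e^\sigma)$. Integrating from (16) gives $h-\hat h=O(\delta_m+e^\sigma/m)$.

The derivatives of $\hat v,\hat p,\hat h$ are bounded away from their poles, so (18) lets us replace $t$ by $\vartheta$:
$$(v,p,h)=(\hat v,\hat p,\hat h)(\vartheta)+O(\mathcal E)\qquad\text{in }\mathcal R\cap\{d=1\}.\tag{19}$$
This is part (b) for $d=1$.

## 5. Near the poles and zeros

Write (1) as $(\tau u'/u)'=-8u+2ab/u+b^2\tau/u^2$. Comparing leading terms shows that $u\sim-\tau_0/(4(\tau-\tau_0)^2)$ at a pole $\tau_0$, and that $u'=\pm ib$ at a zero. By (3) there are three cases.

- At a pole, $P\sim-\tau_0/(\tau-\tau_0)$ and $w\to0$. So $2f/\tau$ and $\mathcal H$ have simple poles with residues $-1$ and $1$.
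- At a zero with $u'=-ib$, $P\sim\tau_0/(\tau-\tau_0)$ and $ibw\sim-\tau_0/(\tau-\tau_0)^2$. So both have simple poles with residue $1$.
- At a zero with $u'=ib$, $P$ is holomorphic, and hence so are $w$, $f$ and $\mathcal H$.

Consider the forms
$$\Omega_\infty=\tfrac12\Big(\mathcal H-\frac{2f}\tau\Big)d\tau=\frac{12s+h+2ivp}{8\sqrt3}\,d\phi,\qquad\Omega_-=\tfrac12\Big(\mathcal H+\frac{2f}\tau\Big)d\tau=\frac{12s+h-2ivp}{8\sqrt3}\,d\phi.$$
The poles of $\Omega_\infty$ are the poles of $u$, and those of $\Omega_-$ are the zeros with $u'=-ib$. All are simple with residue $1$.

Since $d\vartheta/d\phi=1+\rho/\phi$, we may use $\vartheta$ as a coordinate. The discs of radius $1$ about $2\pi m$ and $2\pi m\pm2\vartheta_0$ are pairwise disjoint. On their boundaries (19) holds with error $O(\delta_m)$. There, modulo forms holomorphic in the disc,
$$\Omega_\infty=\big(\tfrac12\cot\tfrac\vartheta2+O(\delta_m)\big)d\vartheta,\qquad\Omega_-=\big(\tfrac12\cot(\tfrac\vartheta2-\vartheta_0)+O(\delta_m)\big)d\vartheta.$$

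Integrate over the three circles. For large $m$, the discs contain exactly one pole $\tau_m^\infty$, in the disc about $2\pi m$. They contain exactly one zero $\tau_m^-$ with $u'=-ib$, in the disc about $2\pi m+2\vartheta_0$. Multiplying the forms by $\vartheta$ minus the centre and integrating again shows that these points lie within $O(\delta_m)$ of the centres.

On the circles $v/V(\vartheta)=1+O(\delta_m)$. By the argument principle, the only further zero in the discs is $\tau_m^+$. Outside the discs $V$ is bounded and bounded away from $0$, so (19) excludes other poles and zeros in $\mathcal R$. This proves (a).

It remains to prove (b) in the discs about $2\pi m$ and $2\pi m+2\vartheta_0$. Let $t$ now denote $\vartheta$ minus the centre, and let $t_*=O(\delta_m)$ be the position of $\tau_m^\infty$ or $\tau_m^-$. Let $A$ be one of $v,vp,h$, let $\hat A$ be its model, and let $j$ be the order of the pole of $A$ at $t_*$. Thus $j\in\{0,2\}$ for $v$, and $j=1$ otherwise.

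The function $(t-t_*)^jA-t^j\hat A$ is holomorphic in the disc and is $O(\delta_m)$ on the boundary, hence also inside. So $A-\hat A=O(\delta_m|t|^{-j-1})$ for $|t|\ge2|t_*|$. This completes the proof of the Theorem. ∎

## 6. The statements of Kitaev and Vartanian

### 6.1 The positive axis

With $\tilde\nu+1=\frac12+i\rho$, the hypothesis $0<\operatorname{Re}(\tilde\nu+1)<1$ of [KV10] says that $\kappa:=|\operatorname{Im}\rho|<\frac12$. In a strip where $\operatorname{Im}\phi$ is bounded, $|\operatorname{Im}\vartheta|=\kappa\ln|\phi|+O(1)$. So the far part of the strip lies in $\mathcal R$.

In [KV10] the errors for $u$ and $f$ are placed inside the phase. To pass to that form, note that $\hat v$ and $\hat v\hat p$ are rational functions of degree two in $e^{i\vartheta}$, unramified at $0$ and $\infty$.

**Their Theorem 2.1 ($0<\kappa<\frac12$).** Here $d=1$, and $e^{i\vartheta}$ tends to $0$ or $\infty$. An additive error $O(\mathcal E)$ therefore amounts to a shift of $\vartheta$ by
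$$O(e^{|\operatorname{Im}\vartheta|}\mathcal E)=O(|\phi|^{2\kappa-1}\ln^2|\phi|).$$
So the theorem holds with every positive $\delta_G<\frac23(1-2\kappa)$.

This threshold is optimal. Let $K=2v+2p-v^2p^2-3$. By (6) and (19), $sK\to2\sqrt3(\rho\mp\frac i2)\ne0$ as $\operatorname{Im}\vartheta\to\pm\infty$. At $(\hat v,\hat p)$ we have $K=0$ and $\nabla K=O(|\phi|^{-\kappa})$. Phase errors $O(|\phi|^{-\theta})$ in $u$ and $f$, with $\theta>0$, would give $K=O(|\phi|^{-2\kappa-\theta})$. Hence $\theta\le1-2\kappa$.

**Their Theorem 2.2 ($\kappa=0$).** Solve (a) for $\tau$. With $j=0$ for $\tau_m^\infty$ and $j=\pm1$ for $\tau_m^\pm$, these points are
$$\Big(\frac{2\pi m}{3\sqrt3\,b^{1/3}}\Big)^{3/2}\Big(1-\frac{3}{4\pi m}\big(\rho\ln(24\pi m)+\Theta(\rho)+2j\vartheta_0\big)\Big)+O\Big(\frac{\ln^2m}{\sqrt m}\Big).$$
For real $\rho$, the identity $|\Gamma(\frac12+i\rho)|^2=\pi/\cosh\pi\rho$ gives
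$$\Theta(\rho)=aL+\frac\pi2-\arg(g_{11}g_{12})-\arg\Gamma(\tfrac12+i\rho)+\frac i2\ln\Big|\frac{g_{11}g_{12}}{g_{21}g_{22}}\Big|.$$
This is the constant in their Theorems 2.2 and 2.3. Their term $\frac12\arg\frac{g_{11}g_{12}}{g_{21}g_{22}}$ is defined only modulo $\pi$, and must be read as $\arg(g_{11}g_{12})$.

**Their Theorem 2.3 ($\kappa=0$).** Their domain omits discs of radius $C|\tau|^{-\delta}$ in the $\phi$-plane about the poles and zeros, with $\delta<\frac1{39}$. On it $1/d=O(|\tau|^\delta)$, so all error terms inside the brackets in (b) are $O(|\tau|^{-1/2})$. The two-valued inverse of a rational map of degree two is $\frac12$-Hölder in the spherical metric, and $e^{i\vartheta}$ stays in a compact subset of $\mathbb C\setminus\{0\}$. So the phase error is $O(|\tau|^{-1/4})$, which covers their whole range $\delta_G<\frac1{15}$.

**First amendment.** The phase printed in Theorem 2.1 of the 2010 arXiv text is $\vartheta-\pi$, and must be replaced by (5). The WKB computation there determines the phase only modulo $\pi$, whereas Proposition 1 determines it modulo $2\pi$.

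Our sign agrees with the authors' later work, and we do not claim it as new. As a check, take $a<0$, $S_0=S_1=I$ and $g_{11}g_{22}=(1-e^{2\pi a})^{-1}$, so that $g_{12}=ie^{\pi a}g_{22}$, and choose $\operatorname{Im}\rho=\frac12$. The leading term $6e^{i\vartheta}$ of $V(\vartheta)-1$ is then exactly the $e^{i\phi}$-part of the oscillatory term that is compared with numerics in [KV19].

### 6.2 The other half-axes, and $b<0$

Let $\tau=\tilde\tau e^{i\pi\varepsilon}$ and $b=|b|e^{i\pi\varepsilon_2}$, where $n=2\varepsilon+\varepsilon_2$ is an integer. In the notation of [KV10], $\varepsilon=\varepsilon_1$ for the real axis and $\varepsilon=\varepsilon_1/2$ for the imaginary axis.

Put $U=\tau u$, $\beta=b\tau^2$, $\lambda=\tau\mu^2$ and $Q=\tau u'/(2u)$. Then $\ell=(4U\lambda+\beta)/(4U\lambda-\beta)$, and equations (1) and (8) become
$$(\tau\partial_\tau)^2\ln U=-8U+\frac{2a\beta}{U}+\frac{\beta^2}{U^2},$$
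$$D^2y-\ell\,(D+Q)y+\Big[4\lambda^2+4a\lambda+\frac\beta\lambda-\frac{a\beta}U-\frac{\beta^2}{4U^2}-Q^2-4U\Big]y=0.$$
Both are invariant under $(\lambda,\beta,a)\to(-\lambda,-\beta,-a)$. So $\tilde u(\tilde\tau)=e^{i\pi\varepsilon}u(\tau)$ solves (1) with parameters $\tilde a=(-1)^na$ and $|b|$.

Write $n=2r+j$ with $r\in\mathbb Z$ and $j\in\{0,1\}$, and put $\lambda=e^{i\pi j}\tilde\lambda$. The scalar equations of $u$ and $\tilde u$ then coincide, and $\sqrt{\lambda/\beta}=e^{-i\pi r}\sqrt{\tilde\lambda/\tilde\beta}$. Comparing sectors and exponentials gives two identifications:

- The first row of $\tilde X_0$ is a multiple of the first row of $X_{-r}\sigma_1^r=X_0T^{-r}$.
- The first row of $\tilde Y_0$ is the first row of $Y_j\sigma_1^j=Y_0(S_0\sigma_1)^j$, up to a right diagonal factor.

Therefore
$$\tilde G=T^{r}\,G\,(S_0\sigma_1)^j\,\Delta,\qquad\Delta\text{ diagonal},\quad\det\tilde G=1.$$
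Up to the irrelevant factor $\operatorname{diag}(c,c^{-1})$, these are the nine matrices $(g_{ij}(\varepsilon_1,\varepsilon_2))$ of [KV10, §2] and the six matrices $(\hat g_{ij}(\varepsilon_1,\varepsilon_2))$ of its Appendix C. Applying the Theorem and §6.1 to $\tilde u$ gives all the remaining cases.

**Second amendment.** For even $n$ we have $\tau\mathcal H=\tilde\tau\tilde{\mathcal H}$ and $f=\tilde f$. For odd $n$, the expansions printed in [KV10] are those of $\tilde\tau\tilde{\mathcal H}/\tau$ and $\tilde f$. These are $\mathcal H$ and $f$ formed with the parameters $(-a,-b)$, which define the same equation (1). The expansions for $(a,b)$ then follow from the identities
$$\tau\mathcal H=\tilde\tau\tilde{\mathcal H}+\frac{i|b|\tilde\tau}{\tilde u}+i\tilde a,\qquad f=\tilde f+\frac{i|b|\tilde\tau}{2\tilde u}+i\tilde a.$$
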